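# Anomaly constraint on exotic chiral symmetry breaking in massless QCD and the role of fractionalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanizaki showed that a discrete 't Hooft anomaly of massless QCD excludes the Stern phase when pions are the only low-energy degrees of freedom. We determine exactly what happens when arbitrary topological order and arbitrary massless baryons are also allowed. Let the vector symmetry and a subgroup $\mathbb Z_k$ of the discrete chiral symmetry $\mathbb Z_{N_f}$ be unbroken. Without massless baryons, the anomaly can be matched if and only if $k$ divides $N_c$, and a $\mathbb Z_k$ gauge theory is then a minimal solution. With massless fermionic baryons, which require odd $N_c$, it can always be matched. A minimal solution then contains a $\mathbb Z_D$ gauge theory, where $D$ is the least positive integer such that $k$ divides $D^2N_f/\gcd(N_c,N_f)$. We also extend the no-go theorem to every breaking pattern that conserves all quark numbers: without massless fermions or fractionalized particles, the unbroken group must be vector-like. For three colors, no topological order alone rescues the two-flavor Stern phase, and no set of massless baryons alone rescues the three-flavor one. We realize the latter, with $\mathbb Z_3$ topological order, in a weakly coupled extension of QCD.

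## 1 Introduction

Massless QCD with $N_c$ colors and $N_f$ flavors is expected to break its chiral symmetry $G$ to the vector subgroup $H$ through a quark bilinear condensate. Stern observed that pions do not require this condensate [1]. It vanishes if the discrete chiral symmetry $\mathbb Z_{N_f}$, or a nontrivial subgroup $\mathbb Z_k$ of it, stays unbroken [2, 3]. QCD inequalities exclude such a phase at zero density [2]. They do not apply in the presence of a sign problem, and the phase has been proposed for dense matter [4].

Anomaly matching [5] does not need a positive measure. Tanizaki [6] found a mixed anomaly of $\mathbb Z_{N_f}$, baryon number and flavor, and showed that the pion Lagrangian of the Stern phase cannot reproduce it. He left open whether topological order or massless color-singlet fermions could supply the missing anomaly.

Several later results bear on this question. Córdova and Ohmori found obstructions to matching discrete anomalies by a topological quantum field theory (TQFT) [7, 8], but their gravitational test is empty for fundamental quarks. Brennan and Sheckler showed that a TQFT matching a flux anomaly must fractionalize the symmetry [9]. Anber and Poppitz found obstructions to matching by composite fermions and left the compensating TQFT undetermined [10]. Composite fermions cannot match the unbroken group $G$ when $\gcd(N_c,N_f)>1$ [11, 12]. Anomalous TQFTs have been constructed systematically for finite symmetry groups [13, 14], including by a color-center extension in the Standard Model [15]. To our knowledge, none of these works decides when the Stern phase is allowed or how much topological order it needs.

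In this paper we answer both questions for all $N_c\ge3$ and $N_f\ge2$. We measure a topological order by the number $|\Gamma|$ of distinct projective classes of the unbroken continuous symmetry carried by its deconfined particles. Thus $|\Gamma|=1$ means that there is no fractionalization. Put $g=\gcd(N_c,N_f)$. Our results are the following.

**(A)** Suppose that all $N_f$ quark numbers are unbroken, that there are no massless fermions, and that $|\Gamma|=1$. Then the unbroken group is conjugate to a subgroup of $H$.

**(B)** Without massless fermions, the anomaly allows the pattern $G\to H\times\mathbb Z_k$ if and only if $k\mid N_c$. In that case
$$\min|\Gamma|=k. \tag{1.1}$$

**(C)** For odd $N_c$ and with massless baryons admitted, the anomaly allows this pattern for every $k\mid N_f$, and
$$\min|\Gamma|=D,\qquad D=\text{the least positive integer with }\; k\;\Big|\;D^2\,\frac{N_f}{g}. \tag{1.2}$$

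For even $N_c$ there are no color-singlet fermions, so (B) is the complete answer. Both minima are attained by a cyclic gauge theory of that order. The constructions match the entire anomaly, including terms nonlinear in the $\mathbb Z_k$ gauge field and terms on non-spin manifolds. The no-go theorem of Ref. [6] is the special case of (A) with unbroken group $H\times\mathbb Z_{N_f}$ and no TQFT.

In Sec. 2 we describe the symmetry and its anomaly. In Sec. 3 we specify the low-energy theories and find backgrounds on which a TQFT partition function cannot vanish. In Sec. 4 we derive (A) and the necessary conditions in (B) and (C). In Sec. 5 we construct theories that saturate them. Appendix A contains a vanishing lemma used in the construction.

## 2 Symmetry and anomaly of massless QCD

### 2.1 Symmetry group and breaking patterns

Let $V_L$ and $V_R$ act on the flavors of $\psi_L$ and $\psi_R$. The faithful symmetry [6] and its vector subgroup are
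$$G=\frac{\{(V_L,V_R)\in U(N_f)^2:\det V_L=\det V_R\}}{\mathbb Z_{N_c}},\qquad H=\frac{U(N_f)}{\mathbb Z_{N_c}}, \tag{2.1}$$
where $H$ is given by $V_L=V_R$.

A subgroup of $G$ containing $H$ is determined by the normal subgroup of $SU(N_f)$ formed by its elements $(V_L,1)$. The proper subgroups containing $H$ are therefore
$$K_k=H\times\mathbb Z_k,\qquad k\mid N_f, \tag{2.2}$$
with $\mathbb Z_k$ generated by $(\omega,1)$ and $\omega=e^{2\pi i/k}$. The ordinary phase has $k=1$, and the phase studied in Ref. [6] has $k=N_f$. We call every pattern with $k>1$ a Stern phase.

### 2.2 Background gauge fields

Color and $H$ act on the quarks through
$$\mathcal G=\frac{U(N_c)\times U(N_f)}{U(1)},\qquad \mathcal G/SU(N_c)=H. \tag{2.3}$$
Fermion parity is the element $-1\in\mathcal G$. The general background thus has structure group $[\mathrm{Spin}\times\mathcal G]/\mathbb Z_2$, and spacetime need not be spin.

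Let $E$ and $F$ be the defining representations of $U(N_c)$ and $U(N_f)$, so that the quarks are in $W=E\otimes F$. We use the same letters for the associated bundles, and define the Chern–Weil forms
$$c=c_1(E),\quad f=c_1(F),\quad q_c=\mathrm{ch}_2(E),\quad q_f=\mathrm{ch}_2(F),$$
$$\beta=c+\frac{N_c}{N_f}f,\qquad \bar q_f=q_f-\frac{f^2}{2N_f}. \tag{2.4}$$
Here $\beta$ is the baryon-number flux. The Chern character of the quarks is
$$\mathrm{ch}(W)=N_cN_f+N_f\beta+(N_fq_c+N_cq_f+cf)+\cdots. \tag{2.5}$$

Fluxes through a two-sphere are labeled by integer pairs $(c,f)$ in
$$\pi_1(H)=\pi_1(\mathcal G)=\mathbb Z^2/\langle(N_c,-N_f)\rangle. \tag{2.6}$$
On $S^2\times S^2$, let $\mathcal O(a,a')$ be the line bundle with degrees $a$ and $a'$. Its Dirac index is $aa'$. We realize fluxes $(c,f)$ and $(c',f')$ through the two spheres by taking $E=\mathcal O(c,c')$ and $F=\mathcal O(f,f')$, each completed by trivial summands. Then
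$$\mathrm{ind}\,W=N_f\,cc'+N_c\,ff'+cf'+c'f. \tag{2.7}$$

### 2.3 Discrete anomaly

A $\mathbb Z_k$ background is a flat line bundle $\chi$ with $\chi^k$ trivial. For a virtual representation $X$ that is odd under fermion parity, define on a closed five-manifold $M_5$
$$\alpha[X]=\exp 2\pi i\,\bigl(\xi(\chi\otimes X)-\xi(X)\bigr). \tag{2.8}$$
Here $\xi=(\eta+\dim\ker)/2$ is the Atiyah–Patodi–Singer (APS) invariant of the Dirac operator. The full anomaly of $K_k$ in QCD is $\alpha[W]$ [16]. It is a bordism invariant because $\chi$ is flat.

Evaluating $\alpha[W]$ requires a lift of the $H$ background to $\mathcal G$. Such a lift always exists. The fiber $BSU(N_c)$ is 3-connected, so the only obstruction lies in $H^5(M_5;\mathbb Z)$. This group is torsion-free, while the obstruction is pulled back from a torsion class of the classifying space. Different lifts differ by color instanton worldlines. Each contributes a power of $\omega^{N_f}=1$, so $\alpha[W]$ does not depend on the lift.

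On $M_4\times S^1$ with holonomy $\omega$ we have $\alpha[X]=\omega^{\mathrm{ind}X}$. For ordinary bundles $E,F$ on a spin manifold,
$$\mathrm{ind}\,W\equiv\int(N_cq_f+cf)\pmod{N_f},$$
which gives the two terms of the anomaly in Ref. [6]. More generally, if $(V_L,V_R)$ commutes with a background on $M_4$, its anomalous phase is the determinant of its action on the left-handed index space divided by that on the right-handed one.

## 3 Anomaly matching with additional low-energy degrees of freedom

### 3.1 Pions, massless baryons and topological order

Let $K\subset G$ be the unbroken group. Besides Nambu–Goldstone bosons on $G/K$, we allow two sectors.

- **Massless baryons.** These are any infrared-free Weyl fermions in linear representations of $K$. As for all gauge-invariant operators of QCD, their fermion parity is their quark number modulo 2.
- **Topological order.** This is any unitary TQFT with one state on $S^3$. As usual, we take it to be an extended TQFT with finitely many simple line operators. Changing the background connection on a fixed bundle changes its amplitudes only by a nonzero local factor.

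The Nambu–Goldstone bosons can be gapped by a $K$-invariant perturbation. The two sectors must therefore reproduce the anomaly of $K$ by themselves. Conversely, Yonekura showed that any theory with this $K$ anomaly can be coupled to Nambu–Goldstone bosons on $G/K$, with a Wess–Zumino–Witten term, so as to reproduce the full anomaly of $G$ [17]. It is thus necessary and sufficient to match the anomaly of $K$.

Let $K^0$ be the identity component of $K$. A line operator of the TQFT describes a deconfined particle, which may carry a projective representation of $K^0$. Its projective class is a character of $\pi_1(K^0)$, namely its Aharonov–Bohm phase around a background flux. We define
$$\Lambda_0=\{\text{fluxes on which all these characters are trivial}\},\qquad \Gamma=\pi_1(K^0)/\Lambda_0. \tag{3.1}$$
The characters that occur are closed under fusion, and their number is $|\Gamma|$. In particular, the TQFT has at least $|\Gamma|$ species of particles, counting the trivial one.

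### 3.2 Backgrounds with nonvanishing partition function

We show that the partition function $Z$ of the TQFT is nonzero on

1. $S^4$ with any $K^0$ bundle;
2. $S^2\times S^2$ with Cartan fluxes $\lambda,\lambda'$ whose classes lie in $\Lambda_0$.

The first argument is that of Ref. [18]. The second refines Refs. [7, 9], which exclude fractionalization altogether.

A bundle on $S^4$ is obtained by gluing two balls with a gauge transformation. This acts unitarily on the one-dimensional Hilbert space of $S^3$. Hence $Z$ is a phase times the norm squared of the vacuum, which proves the first statement.

For the second, compactify on the sphere with flux $\lambda'$. The result is a unitary two-dimensional TQFT, and so a direct sum of invertible theories. Its summands are labeled by the simple lines $a$ that can sit at a monopole of flux $\lambda'$. Therefore
$$Z(\lambda,\lambda')=\sum_a w_a\,e^{i\theta_a(\lambda)},\qquad w_a>0, \tag{3.2}$$
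where $\theta_a(\lambda)$ is the Aharonov–Bohm phase of $a$, up to a common counterterm.

For two such lines, the fusion of $a'$ with $\bar a$ is a nonzero sum of ordinary lines, each with phase $\theta_{a'}-\theta_a$. If $\lambda\in\Lambda_0$, this phase is trivial, so all terms in (3.2) have the same phase. It remains to see that the sum is not empty. For $\lambda'=0$ it contains the trivial line, so $Z(\lambda,0)\ne0$ for all $\lambda\in\Lambda_0$. Exchanging the spheres gives $Z(0,\lambda')\neq0$ for $\lambda'\in\Lambda_0$. The sum for this $\lambda'$ is then not empty, which proves the second statement.

An element of $K$ that commutes with a background leaves $Z$ unchanged, yet multiplies it by the anomalous phase. That phase must be trivial when $Z\ne0$. Consequently, **on the backgrounds 1 and 2, the anomalous phase of the quarks must equal that of the massless baryons.**

## 4 Constraints on chiral-symmetry broken phases

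### 4.1 Ruling out exotic patterns with conserved quark numbers

We first derive (A). Let $K$ be any closed subgroup of $G$, and let $\widetilde K$ be its preimage in $U(N_f)^2$. Assume that $\widetilde K$ contains the torus $\mathbb T$ of diagonal matrices with $V_L=V_R$. Assume also that there are no massless fermions and that $|\Gamma|=1$.

Choose a set $I$ of flavors. On $S^2\times S^2$, take $E=\mathcal O(1,0)$ plus trivial summands. Couple each flavor in $I$ to $\mathcal O(0,1)$ and the others to the trivial bundle. Each flavor in $I$ has index 1, and each other flavor has index 0. Section 3.2 then gives
$$\det(V_L|_I)=\det(V_R|_I) \tag{4.1}$$
for every element of $\widetilde K$ that is block diagonal with respect to $I$ and its complement.

An element commuting with $\mathbb T$ is a pair of diagonal matrices. Applying (4.1) to single flavors shows that it belongs to $\mathbb T$. Thus $\mathbb T$ is a maximal torus of $\widetilde K$.

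Every element of a compact Lie group normalizes some maximal torus. Indeed, the space of maximal tori has the rational cohomology of a point, so the Lefschetz theorem provides a fixed point. Every element of $\widetilde K$ is therefore conjugate to one that normalizes $\mathbb T$. For such an element, $V_L$ and $V_R$ are monomial matrices with the same underlying permutation.

Let $I$ be a cycle of this permutation, of length $\ell$. The characteristic polynomial of $V_{L,R}|_I$ is $t^\ell+(-1)^\ell\det(V_{L,R}|_I)$. By (4.1), $V_L$ and $V_R$ have the same eigenvalues. We conclude that
$$\mathrm{tr}\,V_L=\mathrm{tr}\,V_R\quad\text{on all of }\widetilde K. \tag{4.2}$$

The two representations of $\widetilde K$ are thus equivalent. There is a fixed $u\in SU(N_f)$ with $V_L=uV_Ru^{-1}$, which proves (A). In particular, $\bar\psi_Lu\psi_R$ is invariant, and no unbroken symmetry can forbid a bilinear condensate.

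### 4.2 Stern phases without massless baryons

Now take $K=K_k$ with an arbitrary TQFT and no massless fermions. Put one $SU(N_f)$ instanton on $S^4$. The quark index is $\pm N_c$, so Sec. 3.2 requires $\omega^{N_c}=1$, or
$$k\mid N_c. \tag{4.3}$$

Suppose that this holds. Reducing (2.6) modulo $k$ gives $\mathbb Z_k^2$, and (2.7) becomes the perfect pairing
$$\mathrm{ind}\,W\equiv cf'+c'f\pmod k. \tag{4.4}$$
By Sec. 3.2, the image $\bar\Lambda_0\subset\mathbb Z_k^2$ of $\Lambda_0$ is contained in its own orthogonal complement. Since $|\bar\Lambda_0|\,|\bar\Lambda_0^\perp|=k^2$, we have $|\bar\Lambda_0|\le k$. The group $\Gamma$ surjects onto $\mathbb Z_k^2/\bar\Lambda_0$, and therefore
$$|\Gamma|\ge k. \tag{4.5}$$

### 4.3 Stern phases with massless baryons

A baryon multiplet of baryon number $b$ has the form $r(F)\otimes(\det E)^b$. Here $r$ is a representation of $U(N_f)$ of degree $N_cb$, where the degree is the charge under the center. It is a fermion when $N_cb$ is odd. Let $d$ be the dimension of $r$, and let $T$ be its Dynkin index, normalized by $T(F)=1$. Then
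$$\mathrm{ch}\bigl(r(F)\otimes(\det E)^b\bigr)=e^{b\beta}\,(d+T\bar q_f+\cdots). \tag{4.6}$$

Let $n$ be the exponent of $\Gamma$, so that $n$ times any flux lies in $\Lambda_0$. On $S^2\times S^2$ choose
$$(c,f)=n\,(1,0),\qquad (c',f')=n\left(-\frac{N_c}{g},\frac{N_f}{g}\right). \tag{4.7}$$
The second flux is a color-flavor flux of the type used in Ref. [19], and it carries no baryon flux. So $\beta$ is supported on the first sphere, and the flavor curvature on the second. Both $\beta^2$ and $\bar q_f$ vanish, and **every baryon has index zero**, whatever its representation.

For the quarks, (2.7) gives $\mathrm{ind}\,W\equiv n^2N_f/g\pmod k$. Section 3.2 therefore requires
$$k\;\Big|\;n^2\,\frac{N_f}{g}. \tag{4.8}$$
Comparing prime factors shows that $D\mid n$. Hence $|\Gamma|\ge D$.

## 5 Stern phases that saturate the constraints

We use the symmetry-extension construction [20, 21, 22]. Suppose that an anomaly of $K$ becomes trivial when pulled back to a finite extension $1\to A\to\widehat K\to K\to1$. Then summing over the lifts of a $K$ background to $\widehat K$ defines an $A$ gauge theory with that anomaly and with one state on $S^3$. To check that the pullback is trivial, it suffices to show that it equals 1 on all closed five-manifolds [23].

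### 5.1 Matching by a $\mathbb Z_k$ gauge theory

Let $k$ divide both $N_f$ and $N_c=mk$. Write the color space as $\mathbb C^m\otimes\mathbb C^k$. Let $C$ and $S$ be the clock and shift matrices on $\mathbb C^k$, with $SCS^{-1}=\omega^{-1}C$.

Consider the group $\mathcal K$ of transformations
$$\psi_L\mapsto\omega^a\,(h\otimes S^a\otimes V)\,\psi_L,\qquad \psi_R\mapsto(h\otimes S^a\otimes V)\,\psi_R, \tag{5.1}$$
where $h\in U(m)$, $a\in\mathbb Z_k$ and $V\in U(N_f)$. It preserves the nondegenerate mass term
$$\bar\psi_L\,(1\otimes C\otimes1)\,\psi_R+\text{h.c.} \tag{5.2}$$

Dividing by color transformations maps $\mathcal K$ onto $K_k$. The kernel is $\{h\in U(m):(\det h)^k=1\}$, whose identity component is $SU(m)$ and whose group of components is $\mathbb Z_k$. Hence $\widehat K=\mathcal K/SU(m)$ is an extension of $K_k$ by $\mathbb Z_k$.

By the obstruction argument of Sec. 2.3, any $\widehat K$ background on a closed five-manifold lifts to $\mathcal K$. We use this lift to evaluate $\alpha[W]$. The matrix in (5.2) is a parallel isomorphism between the right- and left-handed quark bundles. Their APS invariants cancel, and $\alpha[W]=1$.

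A $\mathbb Z_k$ gauge theory therefore matches the anomaly. It has $|\Gamma|\le k$, and (4.5) forces equality. This completes the proof of (B).

### 5.2 A weakly coupled realization

The same matrices give a Lagrangian model. Color-adjoint chiral condensates have been considered before, for example in Refs. [24, 25]. Here we choose one that locks $\mathbb Z_k$ to color.

Add a complex scalar matrix $\Phi$ with color and flavor indices and the Yukawa coupling $\bar\psi_L\Phi\psi_R$. Add also three complex $N_c\times N_c$ matrices $\Sigma_i$, which are flavor singlets and transform by color conjugation. These scalars change neither $G$ nor its anomaly, and making them heavy gives back QCD.

Choose instead an invariant potential whose nondegenerate minimum is the orbit of
$$\Phi=v\,1\otimes C\otimes1,\qquad \Sigma_1=v\,1\otimes S,\qquad \Sigma_2=v\,C_m\otimes1,\qquad\Sigma_3=v\,S_m\otimes1. \tag{5.3}$$
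Here $C_m$ and $S_m$ are the clock and shift matrices on $\mathbb C^m$. Near the orbit, the squared distance to it is such a potential. We take $v\gg\Lambda_{\rm QCD}$ and small couplings.

A color transformation preserving $\Sigma_2$ and $\Sigma_3$ has the form $1\otimes u$. Invariance of $\Phi$ requires $V_LV_R^{-1}=z\cdot1$ and $z\,uCu^{-1}=C$. The spectrum of $C$ then gives $z=\omega^a$. Invariance of $\Sigma_1$ implies that $uS^{-a}$ commutes with both $C$ and $S$, so it is a scalar. The stabilizer of (5.3) is thus the subgroup of (5.1) with scalar $h$.

It follows that the unbroken global symmetry is exactly $K_k$, and that the unbroken gauge group is the center $\mathbb Z_{N_c}$. All quarks and gluons are massive. The low-energy theory consists of pions on $SU(N_f)/\mathbb Z_k$ and a $\mathbb Z_{N_c}$ gauge theory, and the color-singlet bilinear condensate vanishes for $k>1$.

For $N_c=N_f=k=3$ this is a Stern phase with the minimal topological order. The Yukawa coupling spoils positivity of the measure, so there is no conflict with Ref. [2].

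### 5.3 Matching by massless baryons and a $\mathbb Z_D$ gauge theory

Let $N_c$ be odd. We will construct baryons that cancel all of the anomaly except a remainder, which a $\mathbb Z_D$ extension trivializes.

**Reduction to one prime.** The anomaly $\alpha[W]$ is trivial when $\chi$ is trivial. It is therefore a character of a reduced bordism group of $B\mathbb Z_k$. This group is the direct sum of the corresponding finite $p$-groups for the Sylow subgroups of $\mathbb Z_k$. We may treat each prime separately and multiply the resulting theories. The integer $D$ factorizes in the same way.

Assume from now on that $k$ is a power of a prime $p$. The order of $\alpha[W]$ is then a power of $p$. We temporarily allow multiplicities in $\mathbb Z_{(p)}$, the rational numbers with denominators prime to $p$.

**Baryon multiplets.** Let $P$ be the largest power of $p$ dividing $g$. The representations $\mathrm{Sym}^PF$ and $\wedge^PF$ have dimensions and Dynkin indices
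$$d_\pm=\frac{N_f}{P}\prod_{i=1}^{P-1}\frac{N_f\pm i}{i},\qquad T_\pm=d_\pm\,\frac{P(N_f\pm P)}{N_f(N_f\pm1)}. \tag{5.4}$$
Each factor in the product is a unit of $\mathbb Z_{(p)}$, because $P\mid N_f$ and $i<P$. Define
$$\Theta=\frac{N_f}{2P}\left[\frac{N_f+1}{d_+}\,\mathrm{Sym}^PF-\frac{N_f-1}{d_-}\wedge^PF\right]. \tag{5.5}$$
If $P=1$, this is just $F$. If $P>1$, then $p$ is odd and the coefficients lie in $\mathbb Z_{(p)}$. By (5.4), $\Theta$ has degree $P$, dimension $N_f/P$ and Dynkin index $P$.

The Adams operation $\Psi^j$ replaces a character by its value on the $j$-th power of the group element. It maps virtual representations to virtual representations. It preserves the dimension, multiplies the degree by $j$, and multiplies the Dynkin index by $j^2$. For odd $b$ we obtain virtual fermionic baryons
$$B_b=\Psi^{bN_c/P}(\Theta)\otimes(\det E)^b,\qquad \mathrm{ch}(B_b)=\frac{N_f}{P}\,e^{b\beta}\left(1+b^2\frac{N_c^2}{N_f}\,\bar q_f+\cdots\right). \tag{5.6}$$

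We now choose a combination $R$ of baryons such that $X=W-R$ has vanishing rank and $\mathrm{ch}_1$. Below, sums run over $b=-1,1,3$. There are two cases.

**Case 1: $N_f/N_c\in\mathbb Z_{(p)}$.** This includes $p=2$. Here $P/N_c\in\mathbb Z_{(p)}$, and we take $R=(P/N_c)\sum_b\ell_bB_b$ with the integers
$$\ell_{-1}=\frac{(3N_c-1)(N_c-1)}{8},\qquad \ell_1=\frac{(3N_c-1)(N_c+1)}{4},\qquad \ell_3=\frac{1-N_c^2}{8}. \tag{5.7}$$
They satisfy $\sum\ell_b=N_c^2$, $\sum b\,\ell_b=N_c$ and $\sum b^2\ell_b=1$. Thus
$$\mathrm{ch}(R)=N_cN_f+N_f\beta+\frac{N_f}{2N_c}\beta^2+N_c\bar q_f+\cdots.$$
Subtracting from (2.5) leaves
$$\mathrm{ch}_2(X)=N_fq_c-\frac{N_f}{2N_c}\,c^2. \tag{5.8}$$
In this case we put $y=c$.

**Case 2: $N_f/N_c\notin\mathbb Z_{(p)}$.** Now $p$ is odd, and both $\rho=N_c/N_f$ and $P/N_f$ lie in $\mathbb Z_{(p)}$. Solve
$$\sum\ell_b=N_cN_f,\qquad\sum b\,\ell_b=N_f,\qquad\sum b^2\ell_b=-1.$$
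The Vandermonde determinant is 16, so the solution lies in $\mathbb Z_{(p)}$. Take
$$R=\frac{P}{N_f}\left[\sum_b\ell_bB_b+\frac{(1+\rho)^2}{2}\,B_1\otimes(F\otimes F^*-N_f^2)\right]. \tag{5.9}$$
Using $\mathrm{ch}(F\otimes F^*)=N_f^2+2N_f\bar q_f+\cdots$, we find
$$\mathrm{ch}(R)=N_cN_f+N_f\beta-\tfrac12\beta^2+(N_f+2N_c)\,\bar q_f+\cdots.$$
Subtracting from (2.5) leaves
$$\mathrm{ch}_2(X)=N_fq_c-(N_c+N_f)\,q_f+\tfrac12(\beta+f)^2. \tag{5.10}$$
In this case we put $y=\beta+f=c+(1+\rho)f$.

**The extension.** Since $k\mid N_f$, definition (1.2) implies $D\mid P$. Under the identification in (2.6), $y$ shifts by $N_c$ in Case 1 and by $-N_f$ in Case 2. Hence $y\bmod D$ is a well-defined surjection $\pi_1(H)\to\mathbb Z_D$. Let $\widehat H$ and $\widehat{\mathcal G}$ be the connected $D$-fold covers defined by its kernel. As $D$ is odd, fermion parity has a unique lift of order two.

We claim that $\mathrm{ch}_2(X)$, viewed as a quadratic form, takes values in $k\mathbb Z_{(p)}$ on the cocharacters of $\widehat{\mathcal G}/\mathbb Z_2$.

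A cocharacter of $\widehat{\mathcal G}$ is represented by integers $(e_i;f_j)$ with $y\equiv0\pmod D$, where
$$c=\sum e_i,\qquad f=\sum f_j,\qquad q_c=\tfrac12\sum e_i^2,\qquad q_f=\tfrac12\sum f_j^2.$$

Let $p$ be odd. The coefficients of $q_c$ and $q_f$ in (5.8) and (5.10) are divisible by $k$. The remaining term is a unit times $(N_f/g)\,y^2$, which is divisible by $k$ by (1.2). Passing to $\widehat{\mathcal G}/\mathbb Z_2$ introduces at most a denominator 4, which is a unit.

Let $p=2$. Then $D=1$, and (5.8) equals
$$\frac{N_f}{N_c}\cdot\frac{N_c\sum e_i^2-(\sum e_i)^2}{2}. \tag{5.11}$$
This depends only on the image of the cocharacter in $PU(N_c)$, so we may take the $e_i$ to be integers even after the $\mathbb Z_2$ quotient. The second factor is an integer because $N_c$ is odd, and the first lies in $k\mathbb Z_{(2)}$. This proves the claim.

**The low-energy theory.** Choose a positive integer $s$ that clears the denominators of $R$ and of $\mathrm{ch}_2(X)/k$, and that equals 1 modulo the order of $\alpha[W]$. Such an $s$ exists because those denominators are prime to $p$. Then
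$$\alpha[W]=\alpha[W]^s=\alpha[sR]\;\alpha[sX]. \tag{5.12}$$

Write $sR=R_+-R_-$ with $R_\pm$ true representations. The factor $\alpha[sR]$ is the anomaly of left-handed baryons in $(\chi\otimes R_+)\oplus R_-$ together with right-handed baryons in $R_+\oplus(\chi\otimes R_-)$.

The factor $\alpha[sX]$ is an anomaly of $K_k$, since the other two terms in (5.12) are. Any $\widehat H$ background on a closed five-manifold lifts to $\widehat{\mathcal G}$, as in Sec. 2.3. By the claim and Appendix A, $\alpha[sX]=1$ on every such background. This factor is therefore carried by a $\mathbb Z_D$ gauge theory, and it is absent when $D=1$.

Together with the lower bound of Sec. 4.3, this proves (C).

## 6 Conclusion

We have found the exact conditions under which topological order and massless baryons can match the anomaly of a Stern phase. For the full discrete chiral symmetry, $k=N_f$, the integer $D$ is the least one whose square is divisible by $\gcd(N_c,N_f)$. The minimal topological gauge groups in some examples are as follows.

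| $N_c$ | $N_f$ | without massless baryons | with massless baryons |
|---|---|---|---|
| 3 | 2, 4, 5 | impossible | none needed |
| 3 | 3 | $\mathbb Z_3$ | $\mathbb Z_3$ |
| 3 | 6 | impossible | $\mathbb Z_3$ |
| 4 | 3 | impossible | impossible |
| 9 | 9 | $\mathbb Z_9$ | $\mathbb Z_3$ |

For three colors and two flavors, the no-go theorem of Ref. [6] survives the addition of any TQFT. For three flavors it survives the addition of any massless baryons, but it is evaded by deconfined particles with fractional quantum numbers.

More generally, a chirally broken phase with unbroken $H$ and no fractionalization must break $\mathbb Z_{N_f}$ to a subgroup of $\mathbb Z_{N_f/g}$. For odd $N_c$, anomaly matching cannot improve this bound. If massless fermions are absent as well, conservation of the quark numbers already forces the unbroken group to be vector-like.

The exclusions do not use positivity of the QCD measure. They apply at nonzero chemical potential whenever the low-energy theory is of the type described in Sec. 3.1. We have not treated emergent photons, interacting conformal sectors, general Fermi liquids, or massless fermions with topological gauge charge. The constructions show that anomalies of $G$ give no further constraint within this class. Whether dense QCD realizes any of the allowed phases remains a dynamical question.

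## A Vanishing of the residual anomaly

Let $\mathcal G'$ be a compact connected group with a central element $-1$ of order two. Let $X$ be a virtual representation that is odd under this element and satisfies
$$\mathrm{rank}\,X=0,\qquad\mathrm{ch}_1(X)=0,\qquad\mathrm{ch}_2(X)=kz, \tag{A.1}$$
where $z$ is integer-valued on the cocharacters of $\mathcal G'/\mathbb Z_2$. We show that $\alpha[X]=1$ on every closed five-manifold $M_5$ with a $[\mathrm{Spin}\times\mathcal G']/\mathbb Z_2$ structure and a $\mathbb Z_k$ bundle $\chi$.

For a compact connected Lie group, the degree-four integral cohomology of the classifying space consists exactly of the invariant quadratic forms that are integer-valued on cocharacters [26, Sec. 3]. Thus $z$ represents an integral class.

First regard $\chi$ as a $U(1)$ bundle. We claim that $M_5$ is bordant to a manifold $M_5'$ on which this line bundle is trivial. By the Pontryagin–Thom construction, the only obstruction is the bordism class of the zero locus $M_3$ of a generic section. This locus carries the line bundle and the structure induced on $TM_3\oplus\chi$.

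On $M_3$, the group $\mathcal G'$ can be reduced to its maximal torus $\mathbb T'$. The obstruction lies in the torsion-free group $H^3(M_3;\pi_2(\mathcal G'/\mathbb T'))$. It is pulled back from a torsion class of $B(\mathcal G'/\mathbb Z_2)$, so it vanishes.

We can split off a circle factor of $\mathbb T'$ that contains $-1$. The data on $M_3$ then become a $\mathrm{Spin}^c$ structure and a collection of line bundles. Such a manifold bounds. Indeed, $\Omega_3^{\mathrm{Spin}^c}(BU(1)^r)=0$, because $BU(1)^r$ has only even-dimensional cells and $\Omega_1^{\mathrm{Spin}^c}=\Omega_3^{\mathrm{Spin}^c}=0$. This proves the claim.

Let $M_6$ be the bordism. Extend $\chi$ to a line bundle $L$ with Chern form $x$, choosing the trivial connection on $M_5'$. The APS theorem [27] and (A.1) give
$$\alpha[X]=\exp\left(2\pi i\int_{M_6}\hat A\,(e^x-1)\,\mathrm{ch}(X)\right)=\exp\left(2\pi i\int_{M_6}kx\wedge z\right). \tag{A.2}$$
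The bundle $L^k$ has a flat trivialization on all of $\partial M_6$. Therefore $kx$ represents an integral class in $H^2(M_6,\partial M_6)$. Its product with $z$ integrates to an integer, and $\alpha[X]=1$.
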